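# Sharpness of theory combination from one halting argument

Claude

*Autonomous unpublished manuscript*

**Abstract.** Przybocki, Toledo and Zohar proved that the Nelson–Oppen, shiny and gentle combination theorems, and four further kinds of combination theorem, cannot be extended to larger classes of theories. We give a short, self-contained proof of all these results. It uses one construction of theories and a single appeal to undecidability: a decidable set of Turing machines that contains every non-halting machine also contains a halting one. The running time of that machine is the cardinality bound that shininess and gentleness require.

## 1. The theorem

### Definitions

Let $N=\{1,2,\dots\}$ and $\Omega=N\cup\{\infty\}$, where $\infty$ stands for $\aleph_0$. Intervals are taken in $\Omega$. A *tail* is an interval $[k,\infty]$ with $k$ finite.

A *theory* is a set of one-sorted first-order sentences with equality, over a countable, effectively presented signature. *Formula* always means quantifier-free formula. The *spectrum* $\operatorname{Sp}_T\varphi\subseteq\Omega$ is the set of sizes of the at most countable models of $T$ in which $\varphi$ is satisfiable. We omit $T$ when it is clear.

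A theory is *decidable* if satisfiability of formulas in it is decidable. Two theories are *combinable* if their union, with the signatures made disjoint, is decidable. For a class $X$ of decidable theories, $G(X)$ is the class of decidable theories that are combinable with every member of $X$.

All the following classes consist of decidable theories.

- **SI** (stably infinite): every nonempty spectrum contains $\infty$.
- **Smooth:** every spectrum is upward closed.
- **Shiny:** smooth, and every nonempty spectrum has a finite minimum, computable from the formula.
- **Gentle:** every spectrum is $F$ or $\Omega\setminus F$ for a finite $F\subseteq N$. The case and $F$ are computable from the formula.
- **$n$-shiny** ($n\in N$): every nonempty spectrum is $\{n\}$, a tail, or the union of $\{n\}$ and a tail. This description is computable from the formula.
- **CFS, ID, CS, $n$-decidable:** "$m\in\operatorname{Sp}\varphi$" is decidable from $\varphi$ and $m$, where $m$ ranges over $N$, $\{\infty\}$, $\Omega$, $\{n\}$, respectively.
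- **$\mathfrak F$-QG** (quasi-gentle), for a proper filter $\mathfrak F$ on $N$ containing the cofinite sets: CFS, and $A\cap N\in\mathfrak F$ for every spectrum $A$ containing $\infty$.
- **co-$\mathfrak F$-QG:** CFS, and $N\setminus A\notin\mathfrak F$ for every spectrum $A$ containing $\infty$.

**Theorem 1** (Przybocki–Toledo–Zohar [6, §§4–5]). *In every row, $G(X)=Y$ and $G(Y)=X$.*

| Row | $X$ | $Y$ |
|---|---|---|
| 1 | all decidable theories | shiny |
| 2 | CFS | gentle |
| 3 | $n$-decidable | $n$-shiny |
| 4 | ID | smooth and CS |
| 5 | CS | CS |
| 6 | SI | SI |
| 7 | $\mathfrak F$-QG | co-$\mathfrak F$-QG |

### Previous work

Combinability in row 6 is due to Nelson and Oppen [4, 5], and in row 1 to Tinelli and Zarba [10]. In row 2 it is due to Fontaine [3], as strengthened in [11]. The other rows, and all the converses, are from [6].

Two later papers [12, 13] build on [6] and find further sharp pairs. In particular, Toledo and Zohar [13] place rows 1–3 in one family, indexed by the decidable subsets of $N$. I know of no earlier simplification of the proof of Theorem 1, so I compare with [6].

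That proof combines an unknown theory with *test theories* to force properties on it. It uses seven kinds of test theory, each separately axiomatized and separately verified [6, Appendix C]. These feed eleven necessity proofs. Sufficiency rests on seven combination algorithms.

### What is new

The contribution is a simpler proof of Theorem 1.

- **One lemma replaces all the undecidability reductions.** Lemma 3 does more than yield a contradiction: it computes a number.
- **The hardest inclusion needs only one use of that lemma.** For $G(\mathrm{CFS})\subseteq\text{gentle}$, the proof in [6] first shows by contradiction that spectra containing $\infty$ are cofinite. It then builds another theory to count their gaps. Here a single step proves that such a spectrum contains a tail and computes one. The finite model property and the minimal model function then need no argument of their own.
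- **Only one axiomatization is verified.** Three instances of it, and three algorithms, prove all seven rows.

The only outside results used are compactness, Löwenheim–Skolem, and the undecidability of the halting problem. Section 5, which is not needed for Theorem 1, recovers the companion results of [6] on polite and complete theories, and addresses a question left open there.

Several ingredients are borrowed. Test theories, and the idea of testing a spectrum against its complement, come from [6]. Our point and pair tests are variants of theories used there. Halting times were used as cardinality bounds in [1, 11]. The parameter $V$ below is that of [13], extended to allow $\infty$. Lemma 3 adapts the classical argument behind Markov's lemma and Mazur's continuity theorem in computable analysis; see [8, §5].

## 2. From theories to sets and back

We use two facts throughout.

- Every spectrum is *closed*: if it meets every tail, it contains $\infty$. This follows from compactness and Löwenheim–Skolem.
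- For a decidable theory, "$\operatorname{Sp}\varphi$ meets $[k,\infty]$" is decidable. Indeed, $\operatorname{Sp}\varphi\cap[k,\infty]$ is the spectrum of $\varphi$ conjoined with the assertion that $k$ fresh variables are distinct.

For a decidable set $V\subseteq\Omega$, let $D_V$ be the class of decidable theories for which "$m\in\operatorname{Sp}\varphi$" is decidable from $\varphi$ and $m\in V$.

The first lemma is standard [3, 6, 9]. We include its proof.

**Lemma 1.** *Theories $T$ and $T'$ are combinable if and only if one can decide, from $\varphi$ and $\psi$, whether $\operatorname{Sp}_T\varphi$ meets $\operatorname{Sp}_{T'}\psi$.*

*Proof.* Suppose $\varphi$ and $\psi$ share no variables, or impose the same complete pattern of equalities and disequalities on their shared variables. Then $\varphi\wedge\psi$ is satisfiable in the union exactly when the spectra meet. In one direction, take the two reducts of an at most countable model. In the other, identify two models of equal size by a bijection matching the values of the shared variables.

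Renaming variables apart now gives "only if". For "if", put a mixed formula in disjunctive normal form. Name its subterms by fresh variables, so that each literal uses one signature, and branch on the equality pattern of all variables. This reduces the problem to finitely many conjunctions of the kind above. ∎

**Lemma 2.** *Let $(B_i)$ be a family of closed subsets of $\Omega$ with a decidable index set. There is a theory, called the theory of the family, with nullary predicates $P_i$ such that $\operatorname{Sp}P_i=B_i$. From any formula one can compute an expression for its spectrum as a finite union of sets $[k,\infty]$ and $B_i\cap[k,\infty]$, with $k$ finite.*

*Proof.* The only nonlogical symbols are the $P_i$. The axioms say:

- no two of the $P_i$ hold together;
- $P_i$ implies that the size is not $n$, for each finite $n\notin B_i$;
- $P_i$ implies that the size is less than $n$, for each tail $[n,\infty]$ disjoint from $B_i$.

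Since $B_i$ is closed, $\operatorname{Sp}P_i=B_i$.

Put a formula in disjunctive normal form. Discard the conjunctions that are logically inconsistent or assert two different predicates. The equality literals of a remaining conjunction are satisfiable in exactly the sizes of some tail $[k,\infty]$, found by trying all partitions of its variables. Its spectrum is $B_i\cap[k,\infty]$ if it asserts $P_i$. If it asserts no predicate, we may make them all false, so its spectrum is $[k,\infty]$. ∎

Thus properties of the theory can be read off the family. The theory is decidable if "$B_i$ meets $[k,\infty]$" is decidable from $i$ and $k$. In that case it is in $D_V$ if "$m\in B_i$" is decidable from $i$ and $m\in V$, and it is in SI if every $B_i$ contains $\infty$.

## 3. The halting lemma and three tests

Let $h(e)\in\Omega$ be the running time of the $e$-th Turing machine on empty input, with $h(e)=\infty$ if it does not halt.

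Suppose we are given closed sets $B_a(t)$, for $t\in\Omega$ and $a$ in a decidable set of parameters. Their *clocked theory* is the theory of the family $B_a(h(e))$, indexed by the pairs $(a,e)$. We omit $a$ if there is only one parameter value.

**Lemma 3.** *Suppose $T$ is combinable with the clocked theory. Given $\varphi$ and $a$ such that $\operatorname{Sp}_T\varphi$ meets $B_a(\infty)$, one can compute a finite $t$ such that $\operatorname{Sp}_T\varphi$ meets $B_a(t)$.*

*Proof.* By Lemmas 1 and 2, the set
$$W=\{e:\operatorname{Sp}_T\varphi\text{ meets }B_a(h(e))\}$$
is decidable, uniformly in $\varphi$ and $a$. It contains all non-halting machines. These do not form a decidable set, so $W$ also contains a halting machine. Run the machines of $W$ in parallel until one halts, and return its running time. ∎

In the following tests, $T$ is a decidable theory.

**Point test.** For decidable $V\subseteq\Omega$, let $\mathrm{Point}_V$ be the theory of the family $(\{v\})_{v\in V}$. Its spectra are explicitly computable finite unions of tails and singletons from $V$. By Lemma 1:

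> If $T$ is combinable with $\mathrm{Point}_V$, then $T\in D_V$.

**Pair test.** For $m<n\le\infty$, let $\mathrm{Pair}_{m,n}$ be the clocked theory of
$$B(\infty)=\{m,n\},\qquad B(t)=\{n\}\quad(t\text{ finite}).$$
Both sets have maximum $n$, so this theory is decidable. They differ only at $m$, so it is in $D_V$ whenever $m\notin V$. It is in SI if $n=\infty$. By Lemma 3:

> If $T$ is combinable with $\mathrm{Pair}_{m,n}$, then every spectrum of $T$ that contains $m$ contains $n$.

**Gap test.** Suppose $T\in\mathrm{CFS}$, and let $\Phi$ be a decidable set of its formulas. For $\varphi\in\Phi$, take the gaps of the spectrum together with $\infty$, and cut this set off at its first element that is at least $t$:
$$\Gamma_\varphi=(N\setminus\operatorname{Sp}\varphi)\cup\{\infty\},\qquad g_\varphi(t)=\min(\Gamma_\varphi\cap[t,\infty]),\qquad B_\varphi(t)=\Gamma_\varphi\cap[1,g_\varphi(t)].$$
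The set $B_\varphi(t)$ has maximum $g_\varphi(t)$, so it is closed. Let $\mathrm{Gap}_\Phi$ be the clocked theory.

For finite $k$, the set $B_\varphi(t)$ meets $[k,\infty]$ exactly when $\Gamma_\varphi$ has no element $j$ with $t\le j<k$. It contains $k$ exactly when, in addition, $k\in\Gamma_\varphi$. For $t=h(e)$, we decide both conditions by running $e$ for $k$ steps and computing $\operatorname{Sp}\varphi\cap[1,k]$. Hence $\mathrm{Gap}_\Phi\in\mathrm{CFS}$.

> If $T$ is combinable with $\mathrm{Gap}_\Phi$, then from any $\varphi\in\Phi$ with $\infty\in\operatorname{Sp}\varphi$ one can compute a tail contained in $\operatorname{Sp}\varphi$.

Indeed, $\operatorname{Sp}\varphi$ meets $B_\varphi(\infty)=\Gamma_\varphi$. Lemma 3 therefore computes a finite $t$ such that it meets $B_\varphi(t)$. The only possible common point is $\infty$. So $g_\varphi(t)=\infty$, and hence $[t,\infty]\subseteq\operatorname{Sp}\varphi$.

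## 4. Proof of Theorem 1

By Lemma 1, to prove that two theories are combinable it suffices to decide whether their spectra meet.

### Rows 1–5

For decidable $V\subseteq\Omega$, let $E_V$ be the class of theories $T$ such that:

1. $T\in\mathrm{CS}$;
2. every spectrum containing a finite $m\notin V$ contains $[m,\infty]$;
3. if $\infty\notin V$, then $T$ is gentle.

Rows 1–5 are the pairs $(D_V,E_V)$ for $V=\emptyset$, $N$, $\{n\}$, $\{\infty\}$, $\Omega$, in that order. This is immediate from the definitions, except for the inclusions $E_\emptyset\subseteq\text{shiny}$ and $E_{\{n\}}\subseteq n\text{-shiny}$. For these, gentleness shows that a spectrum not contained in $V$ has a least element $k\notin V$ that is finite and computable. By condition 2, the spectrum is then the union of $[k,\infty]$ and a subset of $V$, as required.

The following three claims give $G(D_V)=E_V$ and $G(E_V)=D_V$.

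**Claim 1: $G(E_V)\subseteq D_V$.** The description of its spectra shows that $\mathrm{Point}_V\in E_V$. Apply the point test.

**Claim 2: $G(D_V)\subseteq E_V$.** Let $T\in G(D_V)$. Since $\mathrm{Point}_\Omega\in\mathrm{CS}\subseteq D_V$, the point test gives condition 1. The pair tests with $m\notin V$ give condition 2.

If $\infty\notin V$, then $\mathrm{CFS}\subseteq D_V$, so the gap test applies with $\Phi$ the set of all formulas. Given $\varphi$, decide whether $\infty\in\operatorname{Sp}\varphi$. If so, the gap test computes a tail inside the spectrum. If not, a search finds a tail disjoint from it. Checking the finitely many sizes below that tail gives the whole spectrum. So $T$ is gentle.

**Claim 3: every $T\in E_V$ is combinable with every $T'\in D_V$.** Let $A$ and $A'$ be spectra of $T$ and $T'$. For $m\in A$ we can compute a set $C_m$ with $m\in C_m\subseteq A$: take $\{m\}$ if $m\in V$, and otherwise a tail supplied by condition 2 or 3. Since $T'\in D_V$, we can decide whether $A'$ meets $C_m$.

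If $\infty\in A$ and $A'$ meets $C_\infty$, then the spectra meet. Otherwise $\infty\notin A\cap A'$, so a search finds a tail $[k,\infty]$ disjoint from $A$ or from $A'$. The spectra then meet exactly when $A'$ meets $C_m$ for some $m\in A$ with $m<k$.

### Row 6

Spectra of stably infinite theories meet exactly when both are nonempty. So $\mathrm{SI}\subseteq G(\mathrm{SI})$. The pair tests with $n=\infty$ give $G(\mathrm{SI})\subseteq\mathrm{SI}$.

### Row 7

For a collection $\mathcal H$ of subsets of $N$, put $\mathcal H^*=\{S\subseteq N:N\setminus S\notin\mathcal H\}$. Let $Q_{\mathcal H}$ be the class of CFS theories in which $A\cap N\in\mathcal H$ for every spectrum $A$ containing $\infty$.

Row 7 is the pair $(Q_{\mathfrak F},Q_{\mathfrak F^*})$, and $\mathfrak F^{**}=\mathfrak F$. So it suffices to prove $G(Q_{\mathcal H})=Q_{\mathcal H^*}$ for $\mathcal H\in\{\mathfrak F,\mathfrak F^*\}$. In both cases $\mathcal H$ contains $N$, contains no finite set, and is closed under supersets and finite changes.

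Let $A$ and $A'$ be spectra of theories in $Q_{\mathcal H^*}$ and $Q_{\mathcal H}$, respectively. Search for the least finite $k$ such that either $k\in A\cap A'$ or one of the spectra misses $[k,\infty]$. They meet in the first case and are disjoint in the second. If there were no such $k$, both would contain $\infty$ and $A'\cap N\subseteq N\setminus A$. This would give $N\setminus A\in\mathcal H$, contradicting $A\cap N\in\mathcal H^*$. So the theories are combinable.

Conversely, let $T\in G(Q_{\mathcal H})$. Since $\mathrm{Point}_N\in Q_{\mathcal H}$, we have $T\in\mathrm{CFS}$. Suppose that $\infty\in\operatorname{Sp}\varphi$ and $N\setminus\operatorname{Sp}\varphi\in\mathcal H$. Every $B_\varphi(t)$ containing $\infty$ equals $\Gamma_\varphi$, so $\mathrm{Gap}_{\{\varphi\}}\in Q_{\mathcal H}$ by Lemma 2. The gap test then shows that $N\setminus\operatorname{Sp}\varphi$ is finite, a contradiction. Hence $T\in Q_{\mathcal H^*}$.

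This proves Theorem 1. ∎

## 5. Companion results

### Politeness

For decidable theories, strong politeness is equivalent to shininess [2], so row 1 covers it.

A decidable theory is *polite* [7] if it is smooth and has a computable map $w$ on formulas with two properties:

- $\varphi$ is equivalent, in the theory, to $w(\varphi)$ with its new variables existentially quantified;
- if $w(\varphi)$ is satisfiable, it has a model in which every element is the value of one of its variables.

**Proposition 2** ([6, §4.3]). $G(\text{polite})=\mathrm{SI}$.

*Proof.* Polite theories are stably infinite, so row 6 gives $\supseteq$.

For $\subseteq$, fix $n\in N$ and take the clocked theory of $B(\infty)=\Omega$ and $B(t)=[n,\infty]$ for finite $t$. It is decidable and smooth by Lemma 2. It is polite, with $w(\varphi)=\varphi\wedge\bigwedge_{j\le n}y_j=y_j$ for fresh $y_j$. To see this, take a model of $\varphi$ and keep the truth values of the predicates. Replace the domain by the values of the variables of $\varphi$, together with $n$ new elements named by the $y_j$.

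By Lemma 3, every nonempty spectrum of a theory in $G(\text{polite})$ meets $[n,\infty]$. This holds for every $n$, so the spectrum contains $\infty$. ∎

### Complete theories

For a class $X$ in Theorem 1, a theory $T'\in X$ is *$X$-complete* if $G(\{T'\})=G(X)$.

We use one observation. For $S\subseteq\Omega$ containing $\infty$, let $T_S$ be the theory of the one-member family $(S)$, which is decidable. Let $T'$ be decidable, and list its spectra as $A_1,A_2,\dots$ by enumerating its formulas. Each $A_i\cap[k,\infty]$ occurs in this list at a computable index. So by Lemmas 1 and 2, $T_S$ is combinable with $T'$ whenever "$A_i$ meets $S$" is decidable.

**Proposition 3** ([6]). *Every class in rows 1–6 has a complete theory, except CFS, which has none.*

*Proof.* The theory $\mathrm{Point}_V$ is $E_V$-complete.

The point and pair families do not depend on the theory being tested, and their decision procedures are uniform in $m$ and $n$. Merging the families used in Section 4 into one family therefore gives complete theories for SI, ID and CS.

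The same works for $D_V$ when $V\subseteq[1,r]$ with $r$ finite, once we replace the gap test by the clocked theory of $B(t)=\{t+r\}$, where $\infty+r=\infty$. This theory is in CFS. From a spectrum containing $\infty$, Lemma 3 computes a finite element outside $V$. By the pair tests, that element starts a tail inside the spectrum.

Finally, let $T'\in\mathrm{CFS}$. For finite $n$, "$n=\max A_i$" is decidable. So we can compute $n_1<n_2<\cdots$ such that $n_j$ is not the maximum of any of $A_1,\dots,A_j$. Put $S=\Omega\setminus\{n_1,n_2,\dots\}$.

If $A_i$ meets $[n_i,\infty]$, then its maximum, which exists by closedness, differs from every $n_j$ and so lies in $S$. Otherwise, we decide whether $A_i$ meets $S$ by checking the sizes below $n_i$. Thus $T_S$ is combinable with $T'$ but is not gentle, and $T'$ is not CFS-complete. ∎

The last two paragraphs replace the three-algorithm construction of [6, Appendix E].

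In [6, §5.4] it is asked whether the classes in row 7 have complete theories, and whether the answer depends on the filter.

**Proposition 4.** *There is no co-$\mathfrak F$-QG-complete theory for any $\mathfrak F$. An $\mathfrak F$-QG-complete theory exists if $\mathfrak F$ is the cofinite filter, but not if $\mathfrak F$ is an ultrafilter.*

*Proof.* Let $T'\in Q_{\mathfrak F^*}$. If one of its spectra meets a tail, it does so in a finite element, which we can find.

Colour longer and longer initial segments of $N$ by running through the pairs $(i,c)\in N\times\{0,1\}$. At stage $(i,c)$, if $A_i$ has an uncoloured finite element, give colour $c$ to all uncoloured numbers up to and including the least such element. Otherwise give colour $c$ to the next number. This produces a decidable partition $N=S_0\cup S_1$ such that every $A_i$ containing $\infty$ meets both parts.

The search used for row 7 therefore decides whether $A_i$ meets $S_c\cup\{\infty\}$. So both theories $T_{S_c\cup\{\infty\}}$ are combinable with $T'$. They cannot both lie in $Q_{\mathfrak F}$, because $S_0$ and $S_1$ are disjoint. Hence $T'$ is not complete. This also settles ultrafilters, for which $\mathfrak F^*=\mathfrak F$.

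For the cofinite filter, merge the family of $\mathrm{Point}_N$ with the clocked family of $B(t)=[1,t]$. The resulting theory is in $Q_{\mathfrak F}$. Any decidable $T$ combinable with it is in CFS, and by Lemma 3 every nonempty spectrum of $T$ has a finite element. Applying this to $A\cap[k,\infty]$ for all $k$ shows that every spectrum $A$ containing $\infty$ is infinite. So $T\in Q_{\mathfrak F^*}$, as required. ∎
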